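\documentclass[twoside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FM}{\mathbf{M}}
\newcommand{\FP}{\mathbf{P}}
\newcommand{\FL}{\mathbf{L}}
\newcommand{\FI}{\mathbf{I}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\epsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
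\newcommand{\trn}{|\!|\!|}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\jk}{\langle k\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Vlasov-Poisson-Landau System]{A short proof of global existence for the Vlasov-Poisson-Landau system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Vlasov-Poisson-Landau system, global existence, time-velocity weight, Fourier splitting}

\subjclass[2020]{35Q83, 35Q20; 35B35, 35B40}

\begin{abstract}
Duan, Yang and Zhao \cite{DYZ} constructed global classical solutions near a Maxwellian to the one-species Vlasov-Poisson-Landau system in $\R^3$, for a range of potentials that contains the Coulomb one. We give a short proof of their theorem, under weaker hypotheses and with stronger decay. It rests on one weighted energy estimate and one differential inequality for each Fourier mode. Neither the time decay of the linearized system nor Duhamel's formula is used.
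\end{abstract}

\maketitle
\thispagestyle{empty}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Collisions in a plasma are dominated by small deflections, whose cumulative effect is described by the Landau operator. Global solutions of the Landau equation near a Maxwellian were constructed by Guo \cite{Guo-L}, and Gaussian velocity weights were treated in \cite{SG}. For the Vlasov-Poisson-Landau (VPL) system with two species, global existence is due to Guo \cite{Guo-VPL} in a periodic box, and to Strain and Zhu \cite{SZ} and Wang \cite{Wang} in the whole space. With one species and a fixed ion background the electric field decays more slowly. This case was solved by Duan, Yang and Zhao \cite{DYZ}, with the time-dependent weight from their work on the Vlasov-Poisson-Boltzmann system \cite{DYZ-h,DYZ-s}. Later papers treat non-neutral data \cite{LXZ} and data with algebraic velocity decay \cite{LWZ}.

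The aim of this paper is a short and complete proof of the theorem of \cite{DYZ}. We do not address the extensions in \cite{LXZ,LWZ}. The only facts about the Landau operator that we quote are the classical unweighted ones in Lemma \ref{lem.guo}.

The problem is to find a density $f(t,x,\xi)\geq0$, with $t\geq 0$ and $x,\xi\in\R^3$, such that
\begin{equation}\label{cp}
\left\{\begin{aligned}
&\pa_t f+\xi\cdot\na_x f+\na_x\phi\cdot\na_\xi f=Q(f,f),\qquad f|_{t=0}=f_0,\\
&\De_x\phi=\int_{\R^3}f\,d\xi-1,\qquad \phi\to0\ \text{ as }|x|\to\infty.
\end{aligned}\right.
\end{equation}
With convolutions taken in $\xi$, the collision operator is
\[
Q(f,g)=\na_\xi\cdot\{(B*f)\na_\xi g-(B*\na_\xi f)g\},\qquad
B(z)=|z|^{\ga+2}\Big(\mathrm{Id}-\frac{z\otimes z}{|z|^2}\Big).
\]
Here $-3\leq\ga<-2$, and $\ga=-3$ is the Coulomb case.

Let $\FM=(2\pi)^{-3/2}e^{-|\xi|^2/2}$ and $\mu=\FM^{1/2}$. Write $f=\FM+\mu u$ and $E=\na_x\phi$, and introduce the mutually adjoint operators $A=\na_\xi+\xi/2$ and $A^*=-\na_\xi+\xi/2$. Then \eqref{cp} reads
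\begin{equation}\label{rcp}
\left\{\begin{aligned}
&\pa_t u+\xi\cdot\na_x u+\FL u-E\cdot\xi\mu=G:=\Ga(u,u)+E\cdot A^*u,\\
&E=\na_x\De_x^{-1}a,\qquad a=\int_{\R^3}\mu u\,d\xi,\qquad u|_{t=0}=u_0,
\end{aligned}\right.
\end{equation}
where $\Ga(g_1,g_2)=\mu^{-1}Q(\mu g_1,\mu g_2)$ and $\FL g=-\Ga(\mu,g)-\Ga(g,\mu)$. We use the weights and the norm of \cite{DYZ}:
\begin{gather}
w_j(t,\xi)=\jx^{(\ga+2)(j-\ell)}\exp\Big\{\frac{\la\jx^2}{(1+t)^\vth}\Big\},\qquad \jx=\sqrt{1+|\xi|^2},\label{weight}\\
\trn u(t)\trn_{N,\ell,\la}^2=\sum_{|\al|+|\be|\leq N}\|w_{|\be|}\pa^\al_\be u(t)\|^2+\|E(t)\|_{H^N}^2.\nonumber
\end{gather}
The size of the data is measured by
\[
Y=\sum_{|\al|+|\be|\leq N}\|w_{|\be|}(0)\pa^\al_\be u_0\|+\|(1+|x|)u_0\|_{Z_1},\qquad Z_1=L^2_\xi(L^1_x).
\]

\begin{theorem}\label{thm.m}
Let $-3\leq\ga<-2$, $N\geq5$, $\ell\geq\max\{N,\frac12-\frac1{\ga+2}\}$, $0<\la\leq\frac18$ and $0<\vth\leq\frac12$. There are $\eps_0,C_0>0$ with the following property. If
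\[
\FM+\mu u_0\geq0,\qquad \iint_{\R^3\times\R^3}\mu u_0\,dxd\xi=0,\qquad Y\leq\eps_0,
\]
then \eqref{rcp} has a global solution such that $\FM+\mu u\geq0$ and, for all $t\geq0$,
\begin{equation}\label{thm.est}
(1+t)^{\frac32}\trn u(t)\trn_{N,\ell,\la}^2+(1+t)^{\frac52}\sum_{1\leq|\al|\leq N}\big(\|\pa^\al u(t)\|^2+\|\pa^\al E(t)\|^2\big)\leq C_0Y^2.
\end{equation}
It is the only solution for which $\trn u(t)\trn_{N,\ell,\la}$ is locally bounded in time.
\end{theorem}

Solutions are understood in the sense of distributions. By Sobolev embedding they are classical when $N\geq6$.

Theorem \ref{thm.m} contains \cite[Theorem 1.1]{DYZ}. The assumptions there are $N\geq8$, $\ell\geq1+\max\{N,\frac{\ell_0}2-\frac1{\ga+2}\}$ with $\ell_0>\frac32$, $0<\la\ll1$ and $\vth=\frac{-\ga-4}{6\ga+4}\in[\frac1{14},\frac14)$, and the norm of the data is at least $Y$. The conclusion there is a bound, by a constant times the square of that norm, for
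\[
\trn u(t)\trn_{N,\ell,\la}^2+(1+t)^{\frac32}\trn u(t)\trn_{N,\ell-1,\la}^2+(1+t)^{2(1+\vth)}\|\na_x^2\phi(t)\|_{H^{N-1}}^2.
\]
Each of these three terms is controlled by the left side of \eqref{thm.est}.

The proof differs from that of \cite{DYZ} in three ways. First, we subtract from $u$ only the \emph{low frequencies} of its macroscopic part. The remainder is fully dissipated and its equation loses no derivative. One weighted estimate therefore covers all the derivatives $\pa^\al_\be$ without distinguishing cases. We also make no attempt to bound every nonlinear term by the dissipation. An error $\CE^2$, where $\CE$ is the energy, is allowed, and this removes the cubic correction to the energy used in \cite{DYZ}.

Second, in the terms with velocity growth we count $\|\na_xE\|_{H^{N-1}}^2$ as part of the dissipation $\CD$, rather than asking it to decay. The result is the single inequality
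\begin{equation}\label{main}
\frac{d}{dt}\CE+\ka\CD\leq C(1+t)^{\frac32}\CE\CD+C\CE^2.
\end{equation}
The only quantity in the continuity argument is thus $\sup_t(1+t)^{3/2}\CE$. No high-order weighted energy is needed, $\vth$ need not be tuned to $\ga$, and the decay of $\na_x^2\phi$ follows in a few lines at the end.

Third, the decay of $\CE$ comes from \eqref{main} and a uniform bound on the Fourier modes. That bound is read off from the same unweighted inequality that gives the macroscopic dissipation. It replaces the weighted decay theory of the linearized system, the Duhamel argument, and the weighted $Z_1$ estimates of the nonlinearity.

The individual tools are known. The weight \eqref{weight}, and the idea of balancing the damping it produces against the collisional one, are from \cite{DYZ-h,DYZ-s,DYZ}; see also \cite{XXZ}, where decay without loss of weight is obtained for the Vlasov-Poisson-Boltzmann system by a hierarchy of estimates. Estimates like those of Lemma \ref{lem.col} appear in \cite{Guo-L,SG}, and we include a short proof. Lemma \ref{lem.mode} is a compensating-function estimate in the tradition of \cite{Ka,DS,DMS}. The splitting of frequencies is Schonbek's method \cite{Sch}. Linear decay theory has been avoided for related kinetic equations by means of negative Sobolev norms \cite{GW,Wang,LZ} and, closest to the present argument, by $L^p$ bounds in frequency with time weights \cite{DSU}.

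Section \ref{sec2} treats the collision operator. Section \ref{sec3} contains the two basic estimates and the local existence theory. Theorem \ref{thm.m} is proved in Section \ref{sec4}.

\medskip
\noindent{\bf Notations.}
The positive constants $C$ and $\ka$ depend only on $\ga,N,\ell,\la,\vth$ and may change from line to line. We write $p\sim q$ if $\ka p\leq q\leq Cp$. The norm of $L^2_\xi$ is $|\cdot|_2$, that of $L^2_x$ or $L^2_{x,\xi}$ is $\|\cdot\|$, and $\lag\cdot,\cdot\rag$ is the inner product of $L^2_\xi$ or $L^2_{x,\xi}$. For any other norm $|\cdot|_\bullet$ in $\xi$, the $L^2_x$ norm of $|g|_\bullet$ is written $\|g\|_\bullet$. We set $\pa^\al_\be=\pa_x^\al\pa_\xi^\be$, and $\be'<\be$ means $\be'\leq\be$ and $\be'\neq\be$. A hat denotes the unitary Fourier transform in $x$, with dual variable $k$. The letter $\psi$ always stands for a polynomial in $\xi$ times $\mu$. We abbreviate $\trn u\trn=\trn u\trn_{N,\ell,\la}$.

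\section{Preliminary}\label{sec2}

Let $\si=B*\FM$ and $\nu=\jx^{(\ga+2)/2}$, so that $\jx^{-1/2}\leq\nu\leq1$. For a weight $w$ put
\[
|g|_{\si,w}^2=|w\si^{1/2}\na_\xi g|_2^2+|w\nu g|_2^2.
\]
When $w=1$ we write $|g|_\si$, and $|\cdot|_{\si'}$ is the norm dual to $|\cdot|_\si$. Let
\[
\FP u=\{a+b\cdot\xi+c(|\xi|^2-3)\}\mu
\]
be the orthogonal projection in $L^2_\xi$ onto the span of $\mu$, $\xi_i\mu$ and $|\xi|^2\mu$. The following facts are in \cite[Section 2]{Guo-L}, where it is also shown that the dissipation norm used in that paper is equivalent to $|\cdot|_\si$.

\begin{lemma}[\cite{Guo-L}]\label{lem.guo}
(i) The matrix $\si(\xi)$ is smooth, $|\na_\xi\cdot(\si\xi)|\leq C\jx^{\ga+1}$, and
\[
y\cdot\si(\xi)y\sim\jx^\ga\big(|y|^2+|\xi\times y|^2\big),\qquad y\in\R^3.
\]
(ii) The operator $\FL$ is symmetric, $\FL\FP=0$, and $\lag\FL g,g\rag\geq\ka|\{\FI-\FP\}g|_\si^2$.
\end{lemma}

In particular,
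\begin{equation}\label{sig}
|\si^{1/2}|+|\si^{1/2}\xi|\leq C\nu,\qquad |\si^{-1/2}|\leq C\jx^{-\ga/2},\qquad |\jx^{-2}\na_\xi g|_2\leq C|g|_\si.
\end{equation}

\begin{lemma}\label{lem.col}
Let $w=\jx^me^{q\jx^2}$ with $m\geq0$ and $0\leq q\leq\frac18$. With constants depending only on $\ga$, $m$ and $\be$,
\begin{multline}\label{est.ga}
|\lag\pa_\be\Ga(g_1,g_2),w^2g\rag|\\
\leq C\sum_{\be_1+\be_2\leq\be}\big\{|\nu\pa_{\be_1}g_1|_2|\pa_{\be_2}g_2|_{\si,w}+|\pa_{\be_1}g_1|_\si|w\nu\pa_{\be_2}g_2|_2\big\}|g|_{\si,w},
\end{multline}
and
\begin{equation}\label{est.l}
\lag\pa_\be\FL g,w^2\pa_\be g\rag\geq\ka|\pa_\be g|_{\si,w}^2-C\sum_{\be'<\be}|\pa_{\be'}g|_{\si,w}^2-C|\nu g|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Since $B(z)z=0$, we have
\begin{equation}\label{flux}
\Ga(g_1,g_2)=-A^*\cdot J(g_1,g_2),\qquad J(g_1,g_2)=(B*(\mu g_1))\na_\xi g_2-(B*(\mu\na_\xi g_1))g_2.
\end{equation}
For any vector field $J$,
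\begin{equation}\label{parts}
\lag\pa_\be(A^*\cdot J),w^2g\rag=\lag\pa_\be J,A(w^2g)\rag+\frac12\sum_i\be_i\lag\pa_{\be-e_i}J_i,w^2g\rag.
\end{equation}
Now $\na_\xi w=\theta\xi w$ with $\theta=2q+m\jx^{-2}$. So by \eqref{sig}, each term on the right of \eqref{parts} is at most $C|w\si^{-1/2}\pa_{\be'}J|_2|g|_{\si,w}$, where $\be'$ is the derivative that appears in it.

To estimate $J$ we use the inequality between quadratic forms
\[
0\leq B(\xi-\xi')\leq C\big(1+|\xi-\xi'|^{-1}\big)\lag\xi'\rag^5\si(\xi).
\]
To see it, let $z=\xi-\xi'$, so that $y\cdot B(z)y=|z|^\ga|z\times y|^2$. If $|z|\geq1$, use $|z|^\ga\leq C\jx^\ga\lag\xi'\rag^3$ and $|z\times y|\leq|\xi\times y|+|\xi'||y|$. If $|z|\leq1$, use $y\cdot B(z)y\leq|z|^{-1}|y|^2$ and $1\leq C\jx^\ga\lag\xi'\rag^3$. In both cases Lemma \ref{lem.guo}(i) gives the claim. As $|z|^{-1}$ is locally square integrable, the Cauchy-Schwarz inequality yields
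\begin{equation}\label{kernel}
\sup_\xi\big|\si^{-1/2}(B*(\psi g))\si^{-1/2}\big|\leq C|\jx^{-2}g|_2.
\end{equation}
By \eqref{kernel} and \eqref{sig}, the two kinds of terms in the Leibniz expansion of $\pa_{\be'}J(g_1,g_2)$ satisfy
\begin{equation}\label{leib}
\begin{aligned}
\big|w\si^{-1/2}(B*(\psi\pa_{\be_1}g_1))\na_\xi\pa_{\be_2}g_2\big|_2&\leq C|\nu\pa_{\be_1}g_1|_2|\pa_{\be_2}g_2|_{\si,w},\\
\big|w\si^{-1/2}(B*(\psi\na_\xi\pa_{\be_1}g_1))\pa_{\be_2}g_2\big|_2&\leq C|\pa_{\be_1}g_1|_\si|w\nu\pa_{\be_2}g_2|_2.
\end{aligned}
\end{equation}
This proves \eqref{est.ga}.

For \eqref{est.l}, apply \eqref{parts} to $\FL g=A^*\cdot\{J(\mu,g)+J(g,\mu)\}$, with $\pa_\be g$ as the test function. The leading term comes from $J(\mu,\pa_\be g)=\si A\pa_\be g$. With $p=w\pa_\be g$ it equals
\begin{multline*}
\int\si(Ap-\theta\xi p)\cdot(Ap+\theta\xi p)\,d\xi\\
=\int\si\na_\xi p\cdot\na_\xi p\,d\xi+\int\Big\{\Big(\frac14-\theta^2\Big)\si\xi\cdot\xi-\frac12\na_\xi\cdot(\si\xi)\Big\}p^2\,d\xi.
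\end{multline*}
The expression in braces is bounded, and it is at least $\ka\nu^2$ outside a fixed ball. Hence the leading term is at least $\ka|\pa_\be g|_{\si,w}^2-C|\jx^{-2}\pa_\be g|_2^2$. By \eqref{leib}, the other terms coming from $J(\mu,g)$ are at most $C\sum_{\be'<\be}|\pa_{\be'}g|_{\si,w}|\pa_\be g|_{\si,w}$.

In $J(g,\mu)$ we write $B*(\mu\na_\xi g)=(\operatorname{div}B)*(\mu g)-B*(g\na_\xi\mu)$. For $\be'\leq\be$, the components of $\pa_{\be'}J(g,\mu)$ are then sums of terms $\psi_1\,\{K*(\psi_2\pa_{\be''}g)\}$ with $\be''\leq\be$, where $K\in L^1+L^\infty$ is an entry of $B$ or of $\operatorname{div}B$. Since $|w\si^{-1/2}\psi_1|\leq Ce^{-|\xi|^2/16}$, Young's inequality gives
\[
|w\si^{-1/2}\pa_{\be'}J(g,\mu)|_2\leq C\sum_{\be''\leq\be}|\jx^{-2}\pa_{\be''}g|_2.
\]
By \eqref{sig}, the last sum is at most $C|\nu g|_2+C\sum_{\be''<\be}|\pa_{\be''}g|_\si$. It also contains the error $|\jx^{-2}\pa_\be g|_2$ from the leading term. Cauchy's inequality now gives \eqref{est.l}.
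\end{proof}

\section{Basic Lemmas}\label{sec3}

Lemma \ref{lem.col} applies to $w_0,\dots,w_N$ uniformly in $t$. These weights satisfy
\begin{equation}\label{wprop}
w_j\geq1,\qquad w_{j+1}=\nu^2w_j\geq\jx^{-1}w_j,\qquad w_0\geq\jx^{-\ga/2}.
\end{equation}
The last inequality follows from $\ell\geq\frac12-\frac1{\ga+2}$. Define
\[
[g]_{j,+}^2=\|g\|_{\si,w_j}^2+(1+t)^{-1-\vth}\|\jx w_jg\|^2,\qquad [h]_{j,-}=\sup_{[g]_{j,+}\leq1}|\lag h,w_j^2g\rag|.
\]
For $3\leq n\leq N$, and with a small constant $\eta>0$ to be fixed in Lemma \ref{lem.w}, put
\[
\|g\|_n^2=\sum_{|\al|+|\be|\leq n}\eta^{|\be|}\|w_{|\be|}\pa^\al_\be g\|^2,\qquad
\|g\|_{n,\pm}^2=\sum_{|\al|+|\be|\leq n}\eta^{|\be|}[\pa^\al_\be g]_{|\be|,\pm}^2.
\]
Since $\vth\leq\frac12$, we have $(1+t)^{-1/2}\leq\nu^2+(1+t)^{-1-\vth}\jx^2$, as one sees by comparing $\jx$ with $(1+t)^{1/2}$. Thus
\begin{equation}\label{gap}
\|g\|_n^2\leq(1+t)^{\frac12}\|g\|_{n,+}^2.
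\end{equation}
Since $\la\leq\frac18$, a function of the form $g=s(x)\psi(\xi)$ satisfies
\begin{equation}\label{gauss}
\|g\|_n+\|g\|_{n,+}+\|g\|_{n,-}\leq C_\psi\|s\|_{H^n}.
\end{equation}
We call $g$ \emph{admissible} of order $n$ on a bounded time interval $I$ if
\[
\sup_I\|g\|_n^2+\int_I\|g\|_{n,+}^2\,dt<\infty.
\]
A solution of \eqref{rcp} is admissible if $u$ is admissible of order $N$ and $E\in L^\infty(I;H^N)$.

We shall use two Sobolev inequalities in $\R^3_x$, both valid for functions with values in Hilbert spaces:
\begin{equation}\label{sob}
\big\||f_1|\,|f_2|\big\|\leq C\|f_1\|_{H^{s_1}}\|f_2\|_{H^{s_2}},\qquad \|f\|_{L^\infty}\leq C\|\na_xf\|_{H^1}.
\end{equation}
Here $s_1,s_2\geq0$ are integers with $s_1+s_2\geq2$, and $f\in H^2$.

\begin{lemma}\label{lem.non}
Let $3\leq n\leq N$.

\noindent(i) We have $\|\Ga(g_1,g_2)\|_{n,-}\leq C\big(\|g_1\|_n\|g_2\|_{n,+}+\|g_1\|_{n,+}\|g_2\|_n\big)$.

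\noindent(ii) Let $F\in H^n(\R^3_x)$ be a vector field and $|\al|+|\be|\leq n$. Then
\[
\pa^\al_\be(F\cdot A^*g)=-F\cdot\na_\xi\pa^\al_\be g+R_{\al\be},\qquad
\|\jx^{-1}w_{|\be|}R_{\al\be}\|\leq C\|\na_xF\|_{H^{n-1}}\|g\|_n.
\]
If $n<N$, then also $\|F\cdot A^*g\|_{n,-}\leq C(1+t)^{3/4}\|F\|_{H^n}\|g\|_{n+1}$.

\noindent(iii) The function $G$ in \eqref{rcp} satisfies $\int\mu G\,d\xi=0$ and
\begin{gather}
\sup_k|\hat G(k)|_{\si'}\leq C\trn u\trn^2,\label{G1}\\
\sum_{|\al|\leq N}\|\pa^\al G\|_{\si'}\leq C\trn u\trn\sum_{1\leq|\al|\leq N}\big(\|\pa^\al u\|_\si+\|\pa^\al E\|\big).\label{G2}
\end{gather}
\end{lemma}

\begin{proof}
(i) Expand $\pa^\al$ by the Leibniz rule and apply \eqref{est.ga}, noting that $1\leq w_{|\be_1|}$ and $w_{|\be|}\leq w_{|\be_2|}$. The two factors in each term carry at most $n$ derivatives in total, so \eqref{sob} applies with $s_1+s_2\geq n$.

(ii) The remainder is a sum of terms
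\[
\pa^{\al_1}F\cdot\na_\xi\pa^{\al-\al_1}_\be g\quad(\al_1\neq0),\qquad
\pa^{\al_1}F\cdot\xi\,\pa^{\al-\al_1}_\be g,\qquad
\pa^{\al_1}F_i\,\pa^{\al-\al_1}_{\be-e_i}g.
\]
For the first kind, use $\jx^{-1}w_{|\be|}\leq w_{|\be|+1}$ and \eqref{sob} with $s_1=n-|\al_1|$ and $s_2=|\al_1|-1$. For the other two, use \eqref{sob} with $s_1=n-|\al_1|$ and $s_2=|\al_1|$ if $\al_1\neq0$, and the $L^\infty$ bound on $F$ if $\al_1=0$. The last assertion follows because $[h]_{j,-}\leq(1+t)^{3/4}\|\jx^{-1}w_jh\|$ and $\|\jx^{-1}w_{|\be|}\na_\xi\pa^\al_\be g\|\leq C\|g\|_{n+1}$.

(iii) The identity follows from \eqref{flux} and $A\mu=0$. By \eqref{sig} and \eqref{wprop},
\[
|\lag A_i^*g_1,g_2\rag|=|\lag g_1,A_ig_2\rag|\leq C|w_0g_1|_2|g_2|_\si.
\]
Together with \eqref{est.ga} for $w=1$, this gives at each $x$
\[
|\pa^\al G|_{\si'}\leq C\sum_{\al_1+\al_2=\al}\big(|\pa^{\al_1}u|_\si+|\pa^{\al_1}E|\big)|w_0\pa^{\al_2}u|_2.
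\]
For \eqref{G1}, take $\al=0$, integrate in $x$ and use $\|u\|_\si\leq C\trn u\trn$. For \eqref{G2}, use \eqref{sob}, placing the first factor in $L^\infty_x$ when $\al_1=0$.
\end{proof}

The next lemma is the only weighted energy estimate in the paper. It is used for both the local and the global theory.

\begin{lemma}\label{lem.w}
Let $\eta$ be small enough and $3\leq n\leq N$. On a bounded time interval $I$, let $F\in L^\infty(I;H^n)$ and $\int_I\|h\|_{n,-}^2\,dt<\infty$. For each initial value with finite norm $\|\cdot\|_n$, the equation
\begin{equation}\label{lin}
\pa_tg+\xi\cdot\na_xg+\FL g-F\cdot A^*g=h
\end{equation}
has a unique admissible solution of order $n$. Each $\|w_{|\be|}\pa^\al_\be g\|^2$ with $|\al|+|\be|\leq n$ is absolutely continuous in time, and
\begin{multline}\label{est.w}
\frac d{dt}\|g\|_n^2+\ka\|g\|_{n,+}^2\\
\leq C\sum_{|\al|\leq n}\|\nu\pa^\al g\|^2+C(1+t)^{\frac32}\|\na_xF\|_{H^{n-1}}^2\|g\|_n^2+C\|h\|_{n,-}^2.
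\end{multline}
\end{lemma}

\begin{proof}
Let $g$ be an admissible solution. Put $g'=\pa^\al_\be g$, $j=|\be|$ and $w=w_j$. Differentiating \eqref{lin} and testing with $w^2g'$ gives
\begin{multline}\label{ident}
\frac12\frac d{dt}\|wg'\|^2+\frac{\la\vth}{(1+t)^{1+\vth}}\|\jx wg'\|^2+\lag\pa_\be\FL\pa^\al g,w^2g'\rag\\
=-\sum_i\be_i\lag\pa^{\al+e_i}_{\be-e_i}g,w^2g'\rag+\frac12\lag F\cdot\na_\xi w^2,(g')^2\rag+\lag R_{\al\be}+\pa^\al_\be h,w^2g'\rag.
\end{multline}
To justify this, note that $\|\FL g\|_{n,-}\leq C\|g\|_{n,+}$ by \eqref{est.ga}, and first insert a cutoff $\zeta(\xi/R)^2$ in the test function. On its support $\na_\xi g'\in L^2$, so every term can be paired with it except $\xi\cdot\na_xg'$. That term drops out after mollifying in $x$. Letting $R\to\infty$ gives \eqref{ident} and the absolute continuity.

Since $w_j^2=\nu^2w_{j-1}w_j$, the first term on the right of \eqref{ident} is at most $C\sum_i\be_i[\pa^{\al+e_i}_{\be-e_i}g]_{j-1,+}[g']_{j,+}$. By Lemma \ref{lem.non}(ii) and $|\na_\xi w|\leq C\jx w$, the two terms containing $F$ are at most
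\[
C\|\na_xF\|_{H^{n-1}}\|g\|_n\|\jx wg'\|\leq C(1+t)^{\frac34}\|\na_xF\|_{H^{n-1}}\|g\|_n[g']_{j,+}.
\]
Let $p_j$ and $d_j$ be the sums of $\|wg'\|^2$ and of $[g']_{j,+}^2$ over $|\be|=j$, $|\al|\leq n-j$. By \eqref{est.l} and Cauchy's inequality,
\[
\frac d{dt}p_j+\ka d_j\leq C_1\sum_{i<j}d_i+C_\eta\mathcal R,
\]
where $\mathcal R$ is the right side of \eqref{est.w}, and $\ka$ and $C_1$ do not depend on $\eta$. Multiply by $\eta^j$ and sum. For $\eta\leq\frac12$ we have $\sum_j\eta^j\sum_{i<j}d_i\leq2\eta\sum_i\eta^id_i$, so \eqref{est.w} follows for small $\eta$. Uniqueness follows by Gronwall's inequality.

Existence is obtained by vanishing viscosity. Define norms $V$ and $V'$ in the same way as $\|\cdot\|_{n,+}$ and $\|\cdot\|_{n,-}$, but with $[g]_{j,+}^2$ replaced by the stronger quantity $\|w_j\na_{x,\xi}g\|^2+\|\jx w_jg\|^2$. For $\eps>0$ and $0\leq\tau\leq1$ consider
\[
\pa_tg-\eps\De_{x,\xi}g+\tau(\xi\cdot\na_xg+\FL g-F\cdot A^*g)=h
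\]
in the Banach space of $g$ with $g\in L^2(I;V)$ and $\pa_tg\in L^2(I;V')$. The operator in parentheses is bounded from $V$ to $V'$, and
\[
-\lag\De_{x,\xi}g',w^2g'\rag\geq\tfrac12\|w\na_{x,\xi}g'\|^2-C\|\jx wg'\|^2.
\]
For small $\eps$, the contribution of the last term is absorbed by the second term of \eqref{ident}. The computation above then bounds $g$ in this space by the initial value and the $L^2(I;V')$ norm of $h$, uniformly in $\tau$.

For $\tau=0$ the equation is the heat equation, which commutes with $\pa^\al_\be$. The equation for each $w_{|\be|}\pa^\al_\be g$ is given by a bounded coercive form, so it is solved by J.-L. Lions' theorem on variational parabolic problems \cite[Theorem 10.9]{Br}. These solutions are consistent with one another by uniqueness for the heat equation. By the method of continuity, the problem is solvable for $\tau=1$. The solutions satisfy \eqref{est.w} uniformly in $\eps$, and a weak limit as $\eps\to0$ is an admissible solution of \eqref{lin}.
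\end{proof}

The second basic estimate has no weights and no velocity derivatives. Put
\[
\rho=\frac{|k|^2}{\jk^2},\qquad U(t,k)=|\FP\hat u|_2+|\hat E|.
\]

\begin{lemma}\label{lem.mode}
Let $u$ be an admissible solution of \eqref{rcp}. There is a function $\CH(t,k)\sim|\hat u|_2^2+|\hat E|^2$ such that, for almost every $k$,
\begin{equation}\label{est.mode}
\pa_t\CH+\ka\big(|\{\FI-\FP\}\hat u|_\si^2+\rho U^2\big)\leq C|\hat G|_{\si'}\big(|\hat G|_{\si'}+U\big).
\end{equation}
\end{lemma}

\begin{proof}
We omit the hats and write $u_1=\FP u$ and $u_2=u-u_1$. We have $E=-ika/|k|^2$, so $|a|=|k||E|$. Since $G$ has no mass, $\pa_ta=-ik\cdot b$, and hence $\pa_tE=-k(k\cdot b)/|k|^2$. In particular $\frac12\pa_t|E|^2=-\re(E\cdot\bar b)$. Testing the equation with $u$ and using Lemma \ref{lem.guo}(ii), we get
\begin{equation}\label{basic}
\pa_t\big(|u|_2^2+|E|^2\big)+\ka|u_2|_\si^2\leq C|G|_{\si'}\big(|G|_{\si'}+U\big).
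\end{equation}

Let $\CT u_1=i\{\FI-\FP\}(k\cdot\xi\,u_1)$. Explicitly,
\begin{gather*}
\CT u_1=i\Big\{(k\cdot\xi)(b\cdot\xi)-\tfrac13(k\cdot b)|\xi|^2+c\,(k\cdot\xi)(|\xi|^2-5)\Big\}\mu,\\
|\CT u_1|_2^2=|k|^2|b|^2+\tfrac13|k\cdot b|^2+10|k|^2|c|^2.
\end{gather*}
Set $\Theta=\jk|u_2|_\si+|G|_{\si'}$. By \eqref{est.ga}, $|\FL u_2|_{\si'}\leq C|u_2|_\si$. Projecting the equation therefore gives
\begin{gather*}
|\lag\pa_tu_2+\CT u_1,\psi\rag|\leq C_\psi\Theta,\qquad |\pa_tu_1|_2\leq C(\jk U+\Theta),\\
\pa_tb=E-ik(a+2c)+O(\Theta)=\jk^2E-2ikc+O(\Theta).
\end{gather*}
For $\CI_1=\re\lag u_2,\CT u_1\rag$ and $\CI_2=-|k|^2\re(b\cdot\bar E)$ it follows that
\begin{align*}
\pa_t\CI_1&\leq-|k|^2\big(|b|^2+|c|^2\big)+C|k|U\Theta+C\Theta^2,\\
\pa_t\CI_2&\leq-|k|^2\big(|E|^2+|a|^2\big)+|k|^2|b|^2+C|k||a|\big(|k||c|+\Theta\big).
\end{align*}
Thus for small $\eps_1$ the sum $\CI=\CI_1+\eps_1\CI_2$ satisfies
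\[
\pa_t\CI+\ka|k|^2U^2\leq C\Theta^2,\qquad |\CI|\leq C|k||u|_2^2.
\]
In view of \eqref{basic}, we may take $\CH=|u|_2^2+|E|^2+\eps_2\jk^{-2}\CI$ with $\eps_2$ small.
\end{proof}

Local existence is a consequence of Lemmas \ref{lem.non} and \ref{lem.w}. Its proof requires only $N\geq4$.

\begin{lemma}\label{lem.loc}
There is $\de_0>0$ such that for each $T_*>0$ there is $T>0$ with the following property. If $0\leq t_0\leq T_*$ and $\trn u(t_0)\trn\leq\de_0$, then \eqref{rcp} has an admissible solution on $I=[t_0,t_0+T]$ with this initial value, and $\trn u(t)\trn$ is continuous. Any other admissible solution with the same value at $t_0$ agrees with it on a right neighborhood of $t_0$.
\end{lemma}

\begin{proof}
Let
\[
\CN_n(u,E)^2=\sup_I\big(\|u\|_n^2+\|E\|_{H^n}^2\big)+\int_I\|u\|_{n,+}^2\,dt.
\]
The ball $\{\CN_N\leq\de\}$ is complete for the metric $\CN_{N-1}$, by weak lower semicontinuity. For $(\tilde u,\tilde E)$ in this ball, let $\tilde b=\int\xi\mu\tilde u\,d\xi$, and let $(u,E)$ solve
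\[
\pa_tu+\xi\cdot\na_xu+\FL u-\tilde E\cdot A^*u=\Ga(\tilde u,\tilde u)+\tilde E\cdot\xi\mu,\qquad
\pa_tE=-\na_x\De_x^{-1}\na_x\cdot\tilde b,
\]
with the given values at $t_0$. Take $\de,T\leq1$, and let $C_*$ denote constants that may also depend on $T_*$. By Lemmas \ref{lem.non}(i) and \ref{lem.w}, \eqref{gauss} and Gronwall's inequality,
\[
\CN_N(u,E)^2\leq Ce^{C_*T}\big(\de_0^2+\de^4+T\de^2\big).
\]
Given two pairs in the ball and their images, the difference $u^1-u^2$ solves \eqref{lin} with $F=\tilde E^1$ and
\[
h=\Ga(\tilde u^1-\tilde u^2,\tilde u^1)+\Ga(\tilde u^2,\tilde u^1-\tilde u^2)+(\tilde E^1-\tilde E^2)\cdot(\xi\mu+A^*u^2).
\]
If the images lie in the ball, the same estimates with $n=N-1$ and Lemma \ref{lem.non}(ii) give
\[
\CN_{N-1}(u^1-u^2,E^1-E^2)^2\leq Ce^{C_*T}\big(\de^2+C_*T\big)\CN_{N-1}(\tilde u^1-\tilde u^2,\tilde E^1-\tilde E^2)^2.
\]
Choose $\de$ small, then $\de_0\ll\de$, and then $T$ small in terms of $T_*$. The map becomes a contraction of the ball into itself.

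Its fixed point satisfies $\pa_ta=-\na_x\cdot b=\pa_t\na_x\cdot E$, and $E$ remains a gradient. So it solves \eqref{rcp}. Conversely, every admissible solution of \eqref{rcp} is a fixed point. Its norm is continuous by Lemma \ref{lem.w} and the equation for $E$. It therefore lies in the ball on a shorter interval, where the contraction estimate gives uniqueness.
\end{proof}

\section{Global existence}\label{sec4}

\noindent{\bf Proof of Theorem \ref{thm.m}.}
The neutrality assumption gives $\hat a_0(0)=0$. Hence $|\hat a_0(k)|\leq C|k|\,\||x|u_0\|_{Z_1}$, and
\begin{equation}\label{data}
\sup_{k\neq0}\big(|\hat u_0(k)|_2+|\hat E_0(k)|\big)\leq CY,\qquad \trn u(0)\trn\leq CY.
\end{equation}
Let $u$ be an admissible solution on $[0,T]$, and set
\[
X=X(T)=\sup_{0\leq t\leq T}(1+t)^{\frac32}\trn u(t)\trn^2.
\]
All the constants below are independent of $T$. Differential inequalities for integrals over $k$ are meant in their time-integrated form.

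\medskip
\noindent{\bf Step 1.} We prove \eqref{main}. Let $\chi$ be the Fourier multiplier with symbol $\mathbf 1_{\{|k|\leq1\}}$, and write
\[
u=v+r,\qquad v=\chi\FP u.
\]
With a large constant $K$ to be chosen, define
\begin{gather*}
\CE=\|r\|_N^2+K\int\jk^{2N}\CH\,dk,\qquad \CD=\|r\|_{N,+}^2+\CD_0,\\
\CD_0=\int\jk^{2N}\big(|\{\FI-\FP\}\hat u|_\si^2+\rho U^2\big)\,dk.
\end{gather*}
By \eqref{gauss}, $\|v\|_N+\|v\|_{N,+}\leq C\|u\|$. Therefore
\[
\CE\sim\trn u\trn^2,\qquad \|u\|_{N,+}^2\leq C(\CD+\CE).
\]
Since $r=\{\FI-\FP\}u+(1-\chi)\FP u$, we also have
\begin{equation}\label{D0}
\sum_{|\al|\leq N}\|\pa^\al r\|_\si^2+\sum_{1\leq|\al|\leq N}\big(\|\pa^\al u\|_\si^2+\|\pa^\al E\|^2\big)\leq C\CD_0.
\end{equation}
In particular, \eqref{G1} and \eqref{G2} give
\begin{equation}\label{G3}
\sup_k|\hat G|_{\si'}\leq C\CE,\qquad \int\jk^{2N}|\hat G|_{\si'}^2\,dk\leq C\CE\CD.
\end{equation}

By Cauchy's inequality, \eqref{est.mode} implies
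\begin{equation}\label{mode2}
\pa_t\CH+\ka\big(|\{\FI-\FP\}\hat u|_\si^2+\rho U^2\big)\leq C\rho^{-1}|\hat G|_{\si'}^2.
\end{equation}
Multiply by $\jk^{2N}$ and integrate. The function $\rho^{-1}$ is integrable on $\{|k|\leq1\}$ and bounded outside this ball, so \eqref{G3} yields
\begin{equation}\label{unw}
\frac d{dt}\int\jk^{2N}\CH\,dk+\ka\CD_0\leq C\CE\CD+C\CE^2.
\end{equation}

Next we apply $\chi\FP$ to \eqref{rcp} and subtract the result from \eqref{rcp}. This gives
\[
\pa_tr+\xi\cdot\na_xr+\FL r-E\cdot A^*r=\Ga(u,u)+S,
\]
where
\[
S=(1-\chi)E\cdot\xi\mu+\chi\FP(\xi\cdot\na_xu)-\xi\cdot\na_xv-\chi\FP G+E\cdot A^*v.
\]
The source $S$ is a finite sum of terms $s(t,x)\psi(\xi)$. For the first three terms of $S$, \eqref{D0} gives $\|s\|_{H^N}^2\leq C\CD_0$. For the fourth, \eqref{G3} gives $\|s\|_{H^N}^2\leq C\CE\CD$. For the fifth, \eqref{sob} gives $\|s\|_{H^N}^2\leq C\|\na_xE\|_{H^{N-1}}^2\|u\|^2\leq C\CE\CD$. By \eqref{gauss} and Lemma \ref{lem.non}(i),
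\[
\|\Ga(u,u)+S\|_{N,-}^2\leq C\CD_0+C\CE\CD+C\CE^2.
\]
Now apply Lemma \ref{lem.w} with $g=r$ and $F=E$. By \eqref{D0}, both $\sum_{|\al|\leq N}\|\nu\pa^\al r\|^2$ and $\|\na_xE\|_{H^{N-1}}^2$ are at most $C\CD_0$. Hence
\[
\frac d{dt}\|r\|_N^2+\ka\|r\|_{N,+}^2\leq C\CD_0+C(1+t)^{\frac32}\CE\CD+C\CE^2.
\]
Adding $K$ times \eqref{unw}, with $K$ large, proves \eqref{main}.

\medskip
\noindent{\bf Step 2.} We close the estimate. Suppose that $X\leq\de_1$, where $\de_1\leq\de_0^2$ is small. Then \eqref{main} becomes
\begin{equation}\label{main2}
\frac d{dt}\CE+\ka\CD\leq CX^2(1+t)^{-3}.
\end{equation}
By \eqref{G3}, $|\hat G|_{\si'}\leq CX(1+t)^{-3/2}$, which is integrable in time. Integrating \eqref{est.mode} and using \eqref{data} and $U^2\leq C\CH$, we obtain for almost every $k$
\[
\sup_{t\leq T}\CH\leq CY^2+CX^2+CX\sup_{t\leq T}\CH^{1/2}.
\]
Therefore $U^2\leq C\Lambda$, where $\Lambda=Y^2+X^2$.

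Let $0<k_0\leq1$. We use this bound for $|k|\leq k_0$, and $\rho\geq k_0^2/2$ for $|k|\geq k_0$. Together with \eqref{gap} this gives
\[
\CE\leq C\|r\|_N^2+C\int\jk^{2N}U^2\,dk\leq C\big\{(1+t)^{\frac12}+k_0^{-2}\big\}\CD+C\Lambda k_0^3.
\]
For $0<\eps\leq1$, put $s=t+\eps^{-2}$ and $k_0=(\eps s)^{-1/2}$. Then $k_0\leq1$ and $(1+t)^{1/2}\leq s^{1/2}\leq\eps s$, so
\[
2s\CE\leq C\eps s^2\CD+C_\eps\Lambda s^{-\frac12}.
\]
Multiply \eqref{main2} by $s^2$ and fix $\eps$ small. It follows that
\[
\frac d{dt}(s^2\CE)+\ka s^2\CD\leq C\Lambda s^{-\frac12}.
\]
Since $s\sim1+t$, integration gives
\begin{equation}\label{decay}
(1+t)^2\CE(t)+\int_0^t(1+\tau)^2\CD(\tau)\,d\tau\leq C\Lambda(1+t)^{\frac12}.
\end{equation}
In particular $X\leq C_2(Y^2+X^2)$ for some constant $C_2$.

Decrease $\de_1$ so that $C_2\de_1\leq\frac12$. Then $X\leq\de_1$ implies $X\leq2C_2Y^2$. Choose $\eps_0$ so small that $2C_2\eps_0^2$ and $\trn u(0)\trn^2$ are both less than $\de_1$. Since $X(T)$ is continuous, it never reaches $\de_1$, and Lemma \ref{lem.loc} continues the solution for all time. This proves the bound for the first term in \eqref{thm.est}. Moreover, \eqref{decay} holds for all $t$ with $\Lambda\leq CY^2$.

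\medskip
\noindent{\bf Step 3.} To bound the second term in \eqref{thm.est}, let
\[
\CE_1=\int\rho\jk^{2N}\CH\,dk\sim\sum_{1\leq|\al|\leq N}\big(\|\pa^\al u\|^2+\|\pa^\al E\|^2\big).
\]
By \eqref{mode2} and \eqref{G3}, $\frac d{dt}\CE_1\leq C\CE\CD$. Also $\CE_1\leq C\CD$, because $w_0\nu\geq1$ implies
\[
|\{\FI-\FP\}\hat u|_2\leq|\hat r|_2\leq|\hat r|_{\si,w_0}.
\]
Since $(1+t)\CE$ is bounded by Step 2, we conclude that
\[
\frac d{dt}\big\{(1+t)^3\CE_1\big\}\leq C(1+t)^2\CD.
\]
By \eqref{decay}, $\CE_1\leq CY^2(1+t)^{-5/2}$. This completes the proof of \eqref{thm.est}.

\medskip
\noindent{\bf Step 4.} It remains to prove uniqueness and nonnegativity. On bounded time intervals, replacing $\la$ by $\la/2$ gains any power of $\jx$. So a solution with locally bounded $\trn u\trn_{N,\ell,\la}$ is admissible for the parameters $(N-1,\la/2)$. After decreasing $\eps_0$, the solution constructed above stays below the threshold $\de_0$ for these parameters. By Lemma \ref{lem.loc}, the two solutions cannot separate at any time.

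Finally, let $f=\FM+\mu u$ and $f^-=\min\{f,0\}$. By \eqref{kernel},
\[
B*f\geq\big(1-C\sup_x|u|_2\big)\si\geq0.
\]
On $\{f<0\}$ we have $\FM\leq\mu|u|$, so $f^-$ and its first derivatives are square integrable with all velocity moments. Testing \eqref{cp} with $f^-$ gives
\[
\frac d{dt}\|f^-\|^2\leq-\iint\na_\xi\cdot(B*\na_\xi f)\,(f^-)^2\,dxd\xi.
\]
The coefficient $-\na_\xi\cdot(B*\na_\xi f)$ equals $8\pi f$ if $\ga=-3$, and $2(\ga+3)|\cdot|^\ga*f$ if $\ga>-3$. It is bounded, since $u\in L^\infty_tH^4(\R^6)$ gives $|f|\leq C\mu$. As $f^-(0)=0$, Gronwall's inequality shows that $f\geq0$. \qed

\end{document}
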